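\documentclass[a4paper,10pt,twoside]{amsart}

\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{esint}
\usepackage{hyperref}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\ee}{\varepsilon}
\newcommand{\pre}{\mathrm{p}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\wsto}{\stackrel{\ast}{\rightharpoonup}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Ie}{\int_0^T\!\!\int_{\Omega_\ee}}
\newcommand{\Io}{\int_0^T\!\!\int_{\Omega}}
\newcommand{\Part}[2]{\smallskip\noindent\emph{\underline{Part (#1)}: #2.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of colloidal homogenisation]{A Short Proof of Colloidal Homogenisation for Nematic Liquid Crystal Flows}
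\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the homogenisation theorem of De Anna, Schl\"omerkemper and Zarnescu for a nematic liquid crystal flowing past a periodic array of colloidal particles. The model couples a Stokes equation to a transported Ginzburg--Landau heat flow, and in the limit it splits into a Darcy law and an effective gradient flow. Our one tool is a cut-off that replaces a function, near each particle, by its average over the cell. The product rule and Ne\v{c}as' inequality then give compactness for both the director and the pressure. No restriction operator, Sobolev extension operator, two-scale compactness or adapted Aubin--Lions lemma is used. The argument also yields strong convergence of the director. It reveals a term missing from the original formula for the Darcy forcing, which vanishes for divergence-free data and which, by an explicit example, cannot be omitted in general.
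\end{abstract}

\maketitle

\section{Introduction}

\noindent
A liquid-crystal colloid (LC colloid) consists of many small particles immersed in a liquid crystal. The particles obstruct the flow and distort the molecular orientation, and homogenisation describes their collective effect. De Anna, Schl\"omerkemper and Zarnescu \cite{DSZ} studied this effect for a Stokes version of the simplified Ericksen--Leslie model of Lin and Liu \cite{LL}. In a planar domain $\Omega_\ee$, perforated by particles whose size and spacing are of order $\ee$, the velocity $u_\ee$, the pressure $\pre_\ee$ and the director $d_\ee$ satisfy
\begin{alignat}{2}
 -\Delta u_\ee+\nabla\pre_\ee&=-(\nabla d_\ee)^T\Delta d_\ee+F_\ee-\Delta H_\ee\qquad&&\text{in }(0,T)\times\Omega_\ee,\label{eq:stokes}\\
 \Div u_\ee&=0&&\text{in }(0,T)\times\Omega_\ee,\label{eq:div}\\
 \partial_td_\ee+u_\ee\cdot\nabla d_\ee-\Delta d_\ee&=-(|d_\ee|^2-1)d_\ee&&\text{in }(0,T)\times\Omega_\ee,\label{eq:dir}\\
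 u_\ee=0,\qquad\partial_\nu d_\ee&=0&&\text{on }(0,T)\times\partial\Omega_\ee.\label{eq:bc}
\end{alignat}
Their main theorem says that the system decouples as $\ee\to0$. We derive it from a single elementary lemma.

\subsection{Earlier work on LC colloids and on the Neumann problem}
Static LC colloids with many particles were homogenised by Berlyand, Cioranescu and Golovaty \cite{BCG} in a director model, and by Canevari and Zarnescu \cite{CZ} in the Landau--de Gennes theory.

The director equation is a semilinear Neumann problem, for which one needs strong compactness on a varying domain. Cioranescu and Saint Jean Paulin \cite{CSJP} obtained this in the stationary case from uniformly bounded $H^1$ extension operators. Meirmanov and Zimin \cite{MZ} gave a compactness criterion for such extensions when time is present. Allaire and Murat \cite{AM} dispensed with extensions by estimating the translates of piecewise constant cell averages. The proof in \cite{DSZ} develops this last method into an Aubin--Lions lemma for perforated domains.

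\subsection{Homogenisation of the Stokes equations}
The derivation of Darcy's law goes back to Tartar \cite{Tartar}. The delicate point is the pressure. Tartar solved an auxiliary Stokes problem around each obstacle to build a restriction operator that preserves incompressibility, and he extended the pressure by duality. Allaire \cite{Allaire89} adapted the operator to connected solids, and Mikeli\'c \cite{Mikelic} gave the $W^{1,q}$ version on which \cite{DSZ} relies. Lipton and Avellaneda \cite{LA} showed that Tartar's extension fills each obstacle with a local average of the pressure.

More recently, Xin, Xie, Zhang, Gong and Xu \cite{XXZGX} used the restriction operator to identify $L^2+\ee H^1$ as the natural pressure space. Lozinski \cite{Lozinski} estimated the pressure in $L^2$ without that operator, using Bogovski\u{\i} fields on cells and on pairs of cells together with a discrete Poincar\'e inequality.

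\subsection{The difficulties of the coupled system and our contribution}
There are two difficulties in \eqref{eq:stokes}--\eqref{eq:bc}. The cubic term requires compactness of $d_\ee$, and the pressure has to be controlled although the energy bounds the elastic force only in $L^1$ in space. The proof in \cite{DSZ}, which is the only one we know, has a separate apparatus for each. It could be shortened by quoting \cite{CSJP,MZ} or two-scale convergence \cite{Allaire92}, but the pressure would still need its own construction.

We treat the two difficulties together. Both $f=d_\ee$ and $f=\ee\pre_\ee$ satisfy a relation
\begin{equation}\label{eq:structure}
 \nabla f=a+\ee\Div b\qquad\text{in }\mathcal D'(\Omega_\ee),
\end{equation}
with $a$ and $b$ controlled in $L^p$, and with $b=0$ for the director. Near each particle we glue $f$ to its cell average with a cut-off function. This changes $f$ by $O(\ee)$, and by the product rule the new function satisfies a relation of the same form in the \emph{whole} of $\Omega$ (Lemma~\ref{lem:cutoff}). From there on, Rellich's theorem on a fixed domain suffices. This lemma takes the place of the restriction operator, the duality argument and the adapted Aubin--Lions theory in \cite[Sections 3--5 and Appendix A]{DSZ}. We quote no $\ee$-uniform result on perforated domains.

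Several ingredients are borrowed. Feireisl, Roy and Zarnescu \cite[Section 4]{FRZ} use a cut-off to the mean value to modify test functions near small rigid bodies, and cell averages are central to \cite{CSJP,AM,LA,Lozinski}. Deducing compactness of a pressure from that of its gradient in a negative norm is Tartar's argument. The limits are identified by his method of oscillating test functions, as in \cite{Tartar,CSJP,DSZ}. What we have not found elsewhere is the application of the cut-off to the unknowns themselves under the hypothesis \eqref{eq:structure}. It depends on the particles being isolated, as they are in \cite{DSZ}, and does not cover the more general geometries of \cite{Allaire89,AM,Lozinski}.

\subsection*{Structure of the paper}
Section~\ref{sec:main} states the theorem and compares it with the original formulation. Section~\ref{sec:tools} contains two textbook facts and the a priori bounds, and Section~\ref{sec:cutoff} the cut-off lemma. Sections~\ref{sec:pressure}, \ref{sec:darcy} and \ref{sec:director} treat the pressure, the Darcy law and the director. The example in Appendix~\ref{sec:example} is not needed for the proof.

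\section{Main result}\label{sec:main}

\noindent
Let $Y=[-1/2,1/2]^2$, and let $\mathcal T\subset\mathring Y$ be the closure of a smooth domain such that $Y^*=\mathring Y\setminus\mathcal T$ is connected. Put $\theta=|Y^*|\in(0,1)$. Given a smooth bounded domain $\Omega\subset\RR^2$, set
\[
 \mathcal K_\ee=\{k\in\mathbb Z^2:\ee(k+Y)\subset\Omega\},\qquad
 Y_k^{*,\ee}=\ee(k+Y^*),\qquad
 \Sigma_\ee=\bigcup_{k\in\mathcal K_\ee}\ee(k+\mathcal T),\qquad
 \Omega_\ee=\Omega\setminus\Sigma_\ee.
\]
The cells indexed by $\mathcal K_\ee$ cover all points of $\Omega$ at distance more than $2\ee$ from $\partial\Omega$. Throughout, $\ee$ is small and constants $C$ do not depend on it. We write $\tilde f$ for the extension by zero of a function on $\Omega_\ee$, and $L^p_0$ for the functions in $L^p$ with zero mean. The divergence of a matrix is taken row by row.

The data are
\begin{equation}\label{eq:data}
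\begin{gathered}
 d_\ee|_{t=0}=d_{\ee,\rm in}\in H^1(\Omega_\ee),\qquad|d_{\ee,\rm in}|\le1,\\
 F_\ee\in L^2((0,T)\times\Omega),\qquad H_\ee\in L^2(0,T;H^1_0(\Omega)),\qquad H_\ee=0\text{ on }\Sigma_\ee,
\end{gathered}
\end{equation}
all with values in $\RR^2$. As in \cite{DSZ}, we are given for each $\ee$ a Leray-type solution. This is a distributional solution of \eqref{eq:stokes}--\eqref{eq:bc} with these data such that
\[
 u_\ee\in L^2(0,T;H^1_0(\Omega_\ee)),\quad
 \pre_\ee\in L^2(0,T;L^2_0(\Omega_\ee)),\quad
 d_\ee\in L^\infty(0,T;H^1(\Omega_\ee))\cap L^2(0,T;H^2(\Omega_\ee)),
\]
and such that the energy $\mathcal E_\ee(d)=\int_{\Omega_\ee}\big(\frac12|\nabla d|^2+\frac14(|d|^2-1)^2\big)$ satisfies, for $t\in(0,T)$,
\begin{multline}\label{eq:energy}
 \mathcal E_\ee(d_\ee(t))+\int_0^t\!\!\int_{\Omega_\ee}\Big(|\nabla u_\ee|^2+\big|\Delta d_\ee-(|d_\ee|^2-1)d_\ee\big|^2\Big)\\
 \le\mathcal E_\ee(d_{\ee,\rm in})+\int_0^t\!\!\int_{\Omega_\ee}\big(F_\ee\cdot u_\ee+\nabla H_\ee:\nabla u_\ee\big).
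\end{multline}

For a function $h$ on $Y^*$, extended by zero to $Y$ and then periodically, we write $h^\ee(x)=h(x/\ee)$ and $\av h=\int_{Y^*}h$. For $i=1,2$, let $\psi_i=y_i+\chi_i$ and $(\omega^i,\pi^i)$ solve the cell problems
\begin{equation}\label{eq:cell}
 \begin{cases}\Delta\psi_i=0&\text{in }Y^*,\\ \partial_\nu\psi_i=0&\text{on }\partial\mathcal T,\end{cases}
 \qquad\qquad
 \begin{cases}-\Delta\omega^i+\nabla\pi^i=e^i,\quad\Div\omega^i=0&\text{in }Y^*,\\ \omega^i=0&\text{on }\partial\mathcal T,\end{cases}
\end{equation}
where $\chi_i,\omega^i,\pi^i$ are periodic and $\av{\chi_i}=\av{\pi^i}=0$. These problems are posed on a smooth subdomain of the torus, so their solutions are smooth up to the boundary. The effective matrices are
\begin{equation}\label{eq:AB}
 \mathbb A_{ij}:=\av{\nabla\psi_i\cdot\nabla\psi_j}=\av{\partial_j\psi_i},\qquad
 \mathbb B_{ij}:=\av{\nabla\omega^i:\nabla\omega^j}=\av{\omega^i_j}.
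\end{equation}
The second expressions follow by testing the problem for $\psi_i$ with $\chi_j$, and the problem for $\omega^j$ with $\omega^i$. Both are Gram matrices, and both are positive definite. Indeed, if $\xi\cdot\mathbb A\xi=0$ or $\xi\cdot\mathbb B\xi=0$, then $\xi$ is the gradient of the periodic function $-\sum_i\xi_i\chi_i$ or $\sum_i\xi_i\pi^i$, and integration along the edges of $Y$ gives $\xi=0$.

The limit problems, posed in $(0,T)\times\Omega$, are
\begin{gather}
 u+\mathbb B\nabla P=G,\qquad\Div u=0,\qquad u\cdot\nu|_{\partial\Omega}=0,\label{eq:darcy}\\
 \partial_td-\Div\big(\theta^{-1}\mathbb A\nabla d\big)=-(|d|^2-1)d,\qquad\nu\cdot\mathbb A\nabla d|_{\partial\Omega}=0,\qquad d|_{t=0}=d_{\rm in},\label{eq:limd}
\end{gather}
where $\mathbb A\nabla$ acts on each component of $d$. A weak solution of \eqref{eq:darcy} is a pair $u\in L^2((0,T)\times\Omega)$, $P\in L^2(0,T;H^1(\Omega)\cap L^2_0(\Omega))$ such that $u+\mathbb B\nabla P=G$ and $u$ is orthogonal to $\nabla\phi$ for all $\phi\in L^2(0,T;H^1(\Omega))$. A weak solution of \eqref{eq:limd} is a bounded function $d\in L^2(0,T;H^1(\Omega))$ such that
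\begin{equation}\label{eq:weakd}
 \Io\Big(-\theta\,d\cdot\partial_t\varphi+\mathbb A\nabla d:\nabla\varphi+\theta(|d|^2-1)d\cdot\varphi\Big)=\theta\int_\Omega d_{\rm in}\cdot\varphi(0)
\end{equation}
for all $\varphi\in C_c^\infty([0,T)\times\overline\Omega;\RR^2)$.

\begin{theorem}\label{thm:main}
Let the data \eqref{eq:data} have bounded norms $\|d_{\ee,\rm in}\|_{H^1(\Omega_\ee)}$ and $\|H_\ee\|_{L^2(0,T;H^1_0(\Omega))}$, and suppose that
\[
 \tilde d_{\ee,\rm in}\wsto\theta d_{\rm in}\ \text{ in }L^\infty(\Omega),\qquad
 \ee F_\ee\to F\ \text{ and }\ H_\ee/\ee\wto H\ \text{ in }L^2((0,T)\times\Omega).
\]
The fields $J_\ee:=(\pi^{1,\ee}\Div H_\ee,\,\pi^{2,\ee}\Div H_\ee)$ are then bounded in $L^2((0,T)\times\Omega)$. Consider any sequence $\ee\to0$ along which they converge weakly, call the limit $J$, and put
\begin{equation}\label{eq:G}
 G_i=\av{\omega^i}\cdot F+H_i+J_i,\qquad i=1,2.
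\end{equation}
Problems \eqref{eq:darcy} and \eqref{eq:limd} have unique weak solutions $(u,P)$ and $d$, and the following statements hold.
\begin{enumerate}[(i)]
\item $\tilde u_\ee\to0$ strongly and $\tilde u_\ee/\ee\wto u$ weakly in $L^2((0,T)\times\Omega)$.
\item There are functions $P_\ee$ on $(0,T)\times\Omega$, equal to $\pre_\ee$ on $(0,T)\times\Omega_\ee$, such that for every $p\in[1,2)$ the family $\ee P_\ee$ is bounded in $L^2(0,T;L^p_0(\Omega))$ and converges weakly to $P$ in this space.
\item $\tilde d_\ee\wsto\theta d$ in $L^\infty((0,T)\times\Omega)$, and $\|d_\ee-d\|_{L^r((0,T)\times\Omega_\ee)}\to0$ for every $r\in[1,\infty)$. Moreover $d\in L^\infty(0,T;H^1(\Omega))\cap L^2(0,T;H^2(\Omega))$.
\end{enumerate}
Only the weak limits in (i) and (ii) can depend on the sequence; the other assertions hold for the whole family. If $J_\ee\wto0$, in particular if $\Div H_\ee=0$, then everything holds for the whole family with $G_i=\av{\omega^i}\cdot F+H_i$.
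\end{theorem}

\begin{remark}[The term $J$]\label{rmk:J}
The hypotheses are those of \cite[Theorem 2.1]{DSZ}, where $G$ is stated without $J$. In that generality the formula is false, as Appendix~\ref{sec:example} shows. The proof of \cite[Proposition 6.1]{DSZ} treats $H_\ee$ by analogy with $u_\ee$, in a computation that uses $\Div u_\ee=0$. Since every sequence has a subsequence along which $J_\ee$ converges weakly, Theorem~\ref{thm:main} shows that (i) and (ii) both hold with the original $G$ \emph{if and only if} $J_\ee\wto0$. We therefore recover the original conclusion whenever it is true, and find the limits in all other cases.
\end{remark}

\begin{remark}[Normalisations]
The factor $\theta$ in (iii) is absent from the statement in \cite{DSZ}, but is present in its proof. The zero-mean condition in the Stokes cell problem is printed there for $\omega^i$; by \eqref{eq:AB} it has to be placed on $\pi^i$. Finally, \cite{DSZ} allows $P_\ee=\pre_\ee+\alpha_\ee$ on $\Omega_\ee$, and our construction gives $\alpha_\ee=0$.
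\end{remark}

\section{A preliminary toolbox}\label{sec:tools}

\noindent
The first tool is Ne\v{c}as' inequality \cite{Necas}. It is the dual form of the solvability of $\Div v=g$ in $W^{1,p'}_0(D)$ for $g\in L^{p'}_0(D)$; see \cite[Section III.3]{Galdi}. We use it only on the two fixed domains $Y^*$ and $\Omega$.

\begin{lemma}\label{lem:necas}
If $D$ is a bounded Lipschitz domain and $1<p<\infty$, then
\[
 \Big\|f-\fint_Df\Big\|_{L^p(D)}\le C(p,D)\,\|\nabla f\|_{W^{-1,p}(D)}\qquad\text{for all }f\in L^p(D).
\]
\end{lemma}

The second tool is the weak convergence of a periodic function to its mean:
\begin{equation}\label{eq:osc}
 h^\ee\wsto\av h\quad\text{for }h\in L^\infty(Y^*),\qquad\qquad\mathbf 1_{\Omega_\ee}\wsto\theta,
\end{equation}
both in $L^\infty(\Omega)$ and in $L^\infty((0,T)\times\Omega)$. The second limit is the case $h=1$, up to a boundary strip of vanishing measure. These limits may be paired with any sequence that converges strongly in $L^1$.

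We also need the usual consequences of the energy inequality. From now on the hypotheses of Theorem~\ref{thm:main} are in force. We abbreviate
\begin{equation}\label{eq:w}
 w_\ee=u_\ee-H_\ee,\qquad g_\ee=(\nabla d_\ee)^T\Delta d_\ee,\qquad\text{so that}\qquad-\Delta w_\ee+\nabla\pre_\ee=F_\ee-g_\ee.
\end{equation}

\begin{lemma}\label{lem:apriori}
We have $|d_\ee|\le1$. Moreover, with $L^qL^r=L^q(0,T;L^r(\Omega_\ee))$,
\begin{gather*}
 \|u_\ee\|_{L^2L^2}+\|w_\ee\|_{L^2L^2}\le C\ee,\qquad\|\nabla w_\ee\|_{L^2L^2}\le C,\\
 \|\nabla d_\ee\|_{L^\infty L^2}+\|\Delta d_\ee\|_{L^2L^2}+\|\partial_td_\ee\|_{L^2L^1}+\|g_\ee\|_{L^2L^1}\le C.
\end{gather*}
\end{lemma}

\begin{proof}
For fixed $\ee$ we have $d_\ee\in L^\infty L^r$ for all $r<\infty$ and $\partial_td_\ee\in L^2L^{3/2}$. We may thus multiply \eqref{eq:dir} by $\rho\,d_\ee$, where $\rho=(|d_\ee|^2-1)_+$. The transport term integrates to zero, and
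\[
 \frac14\frac{d}{dt}\int_{\Omega_\ee}\rho^2=-\int_{\Omega_\ee}\Big(\rho|\nabla d_\ee|^2+\frac12|\nabla\rho|^2+\rho^2|d_\ee|^2\Big)\le0.
\]
As $\rho(0)=0$, this gives $|d_\ee|\le1$.

Next, $\|v\|_{L^2(\Omega_\ee)}\le C\ee\|\nabla v\|_{L^2(\Omega_\ee)}$ for $v\in H^1_0(\Omega_\ee)$. On each perforated cell this is the rescaled Poincar\'e inequality for functions on $Y$ that vanish on $\mathcal T$. On the strip of width $2\ee$ along $\partial\Omega$ it follows by integrating along the normals. The right-hand side of \eqref{eq:energy} is therefore at most $C+C\|\nabla u_\ee\|_{L^2((0,t)\times\Omega_\ee)}$. Absorbing the last term and using $|d_\ee|\le1$, we bound $\nabla u_\ee$, $\nabla d_\ee$ and $\Delta d_\ee$. The remaining bounds follow from the same Poincar\'e inequality, equation \eqref{eq:dir} and H\"older's inequality.
\end{proof}

\section{Compactness revisited: a cut-off lemma}\label{sec:cutoff}

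\noindent
Fix $\zeta\in C_c^\infty(\mathring Y;[0,1])$ with $\zeta=1$ near $\mathcal T$. Put $\zeta_k(x)=\zeta(x/\ee-k)$ and $\eta=1-\sum_k\zeta_k$, all sums being over $k\in\mathcal K_\ee$. The function $\eta$ vanishes near $\Sigma_\ee$, so for $f\in L^1(\Omega_\ee)$ the formula
\[
 S_\ee f:=\eta f+\sum_km_k\zeta_k,\qquad m_k:=\fint_{Y_k^{*,\ee}}f,
\]
defines a function on all of $\Omega$. The operator $S_\ee$ is linear, and in the $k$-th cell $S_\ee f$ is a convex combination of $f$ and $m_k$. Hence, for scalar or vector $f$,
\begin{equation}\label{eq:Sbounds}
 \|S_\ee f\|_{L^1(\Omega)}\le(1+\theta^{-1})\|f\|_{L^1(\Omega_\ee)},\qquad\|S_\ee f\|_{L^\infty(\Omega)}\le\|f\|_{L^\infty(\Omega_\ee)}.
\end{equation}

\begin{lemma}\label{lem:cutoff}
Let $1<p<\infty$. Suppose that a function $f$, a vector field $a$ and a matrix field $b$, all in $L^p(\Omega_\ee)$, satisfy $\nabla f=a+\ee\Div b$ in $\mathcal D'(\Omega_\ee)$. Put $N=\|a\|_{L^p(\Omega_\ee)}+\|b\|_{L^p(\Omega_\ee)}$. Then
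\begin{gather}
 \|S_\ee f-f\|_{L^p(\Omega_\ee)}\le C\ee N,\label{eq:close}\\
 \nabla S_\ee f=\hat a+\ee\Div(\eta b)\quad\text{in }\mathcal D'(\Omega),\qquad\text{where }\|\hat a\|_{L^p(\Omega)}\le CN.\label{eq:grad}
\end{gather}
\end{lemma}

\begin{proof}
In the variable $y=x/\ee-k\in Y^*$, the hypothesis reads $\nabla_yf=\ee(a+\Div_yb)$. We apply Lemma~\ref{lem:necas} on $Y^*$, scale back and sum the $p$-th powers:
\begin{equation}\label{eq:local}
 \sum_k\|f-m_k\|^p_{L^p(Y_k^{*,\ee})}\le(C\ee N)^p.
\end{equation}
This proves \eqref{eq:close}, because $f-S_\ee f=\sum_k(f-m_k)\zeta_k$ in $\Omega_\ee$. Multiplication by $\eta$ maps $C_c^\infty(\Omega)$ into $C_c^\infty(\Omega_\ee)$, so the product rule gives, in $\mathcal D'(\Omega)$,
\[
 \nabla S_\ee f=\eta\nabla f-\sum_k(f-m_k)\nabla\zeta_k
 =\underbrace{\eta a-\ee\,b\nabla\eta-\sum_k(f-m_k)\nabla\zeta_k}_{=:\,\hat a}+\,\ee\Div(\eta b).
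\]
The gradients $\nabla\zeta_k$ are bounded by $C/\ee$ and supported in the disjoint sets $Y_k^{*,\ee}$. The bound on $\hat a$ thus follows from \eqref{eq:local}.
\end{proof}

\section{The extension of the pressure}\label{sec:pressure}

\noindent
We define
\begin{equation}\label{eq:Pe}
 P_\ee:=\pre_\ee\quad\text{in }\Omega_\ee,\qquad\qquad P_\ee:=S_\ee\pre_\ee-\fint_{\Sigma_\ee}S_\ee\pre_\ee\quad\text{in }\Sigma_\ee.
\end{equation}
At almost every time, $P_\ee$ has zero mean over $\Omega$.

\begin{prop}\label{prop:pressure}
Let $1<p<2$. The family $\ee P_\ee$ is bounded in $L^2(0,T;L^p_0(\Omega))$. If $\ee P_\ee\wto P$ in this space along a sequence $\ee\to0$, then for every $\tau\in C_c^\infty(0,T)$
\[
 \int_0^T\tau\,\ee P_\ee\,dt\to\int_0^T\tau P\,dt\qquad\text{strongly in }L^p(\Omega).
\]
\end{prop}

\begin{proof}
\Part{a}{the bound}
The kernel $x/(2\pi|x|^2)$ has divergence $\delta_0$ and, as $p<2$, lies in $L^p_{\rm loc}(\RR^2)$. Extend $g_\ee$ by zero to $\RR^2$ and define the matrix $(M_\ee)_{jl}=\frac{x_l}{2\pi|x|^2}*g_{\ee,j}$ by convolution in space. Then $\Div M_\ee=g_\ee$, and $\|M_\ee\|_{L^p(\Omega)}\le C\|g_\ee\|_{L^1(\Omega_\ee)}$ by Young's inequality. Equation \eqref{eq:w} becomes
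\begin{equation}\label{eq:gradp}
 \nabla(\ee\pre_\ee)=\ee F_\ee+\ee\Div(\nabla w_\ee-M_\ee).
\end{equation}
So Lemma~\ref{lem:cutoff} applies at almost every time, with $a=\ee F_\ee$ and $b=\nabla w_\ee-M_\ee$. The corresponding $N=N_\ee(t)$ is bounded in $L^2(0,T)$ by Lemma~\ref{lem:apriori}. Put $Q_\ee=S_\ee(\ee\pre_\ee)$. From \eqref{eq:close} and $\int_{\Omega_\ee}\pre_\ee=0$ we get
\begin{equation}\label{eq:Qclose}
 \|Q_\ee-\ee\pre_\ee\|_{L^p(\Omega_\ee)}+\Big|\fint_{\Omega_\ee}Q_\ee\Big|\le C\ee N_\ee.
\end{equation}
From \eqref{eq:grad} and Lemma~\ref{lem:necas} on $\Omega$ we get $\|Q_\ee-\fint_\Omega Q_\ee\|_{L^p(\Omega)}\le CN_\ee$. Averaging this difference over $\Omega_\ee$ and using \eqref{eq:Qclose} gives $|\fint_\Omega Q_\ee|\le CN_\ee$, hence $\|Q_\ee\|_{L^p(\Omega)}\le CN_\ee$. Since $|\Sigma_\ee|\to(1-\theta)|\Omega|>0$, it follows from \eqref{eq:Pe} and \eqref{eq:Qclose} that $\|\ee P_\ee\|_{L^p(\Omega)}\le CN_\ee$.

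\Part{b}{the strong convergence}
Write $[f]=\int_0^T\tau f\,dt$, so that $[Q_\ee]=S_\ee[\ee\pre_\ee]$. We integrate \eqref{eq:gradp} against $\tau$ and apply \eqref{eq:grad}. This shows that $\nabla[Q_\ee]$ is the sum of a term bounded in $L^p(\Omega)$ and a term of order $\ee$ in $W^{-1,p}(\Omega)$. The embedding $L^p(\Omega)\subset W^{-1,p}(\Omega)$ is compact. Along a subsequence, therefore, $\nabla[Q_\ee]$ converges in $W^{-1,p}(\Omega)$ and the numbers $\fint_\Omega[Q_\ee]$ converge. By Lemma~\ref{lem:necas} applied to differences, $[Q_\ee]$ converges in $L^p(\Omega)$ to some $Q$.

By \eqref{eq:osc}, the averages of $[Q_\ee]$ over $\Omega_\ee$ and over $\Sigma_\ee$ have the same limit $\fint_\Omega Q$, and by \eqref{eq:Qclose} this limit is zero. Hence \eqref{eq:Pe} and \eqref{eq:Qclose} give $[\ee P_\ee]\to Q$ in $L^p(\Omega)$. Necessarily $Q=[P]$, so the whole sequence converges.
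\end{proof}

\section{The Darcy law}\label{sec:darcy}

\noindent
We test the Stokes equation and its cell problem against each other.

\begin{prop}\label{prop:darcy}
Problem \eqref{eq:darcy} has a unique weak solution, and parts (i) and (ii) of Theorem~\ref{thm:main} hold.
\end{prop}

\begin{proof}
Lemma~\ref{lem:apriori} gives $\tilde u_\ee\to0$. It suffices to consider $p\in(1,2)$. Along a subsequence, $\tilde u_\ee/\ee\wto u$ in $L^2((0,T)\times\Omega)$ and $\ee P_\ee\wto P$ in $L^2(0,T;L^p_0(\Omega))$, for some $u$ and $P$.

Let $\varphi(t,x)=\tau(t)\phi(x)$ with $\tau\in C_c^\infty(0,T)$ and $\phi\in C_c^\infty(\Omega)$. For small $\ee$ the perforated cells cover a neighbourhood of $\supp\phi$, so $\ee\varphi\,\omega^{i,\ee}$ is Lipschitz and vanishes on $\partial\Omega_\ee$. We test \eqref{eq:w} with this function. We also test the rescaled cell problem $-\ee^2\Delta\omega^{i,\ee}+\ee\nabla\pi^{i,\ee}=e^i$ with $\varphi w_\ee/\ee$, using $\Div w_\ee=-\Div H_\ee$. The two results are
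\begin{align*}
 \Ie\varphi\,\nabla w_\ee:(\nabla\omega^i)^\ee-\Ie\ee\pre_\ee\,\omega^{i,\ee}\cdot\nabla\varphi&=\Ie\varphi\,\ee F_\ee\cdot\omega^{i,\ee}+O(\ee),\\
 \Ie\varphi\,\nabla w_\ee:(\nabla\omega^i)^\ee+\Ie\varphi\,\pi^{i,\ee}\Div H_\ee&=\Ie\varphi\,\frac{w_{\ee,i}}{\ee}+O(\ee).
\end{align*}
Indeed, since $\omega^i$, $\nabla\omega^i$ and $\pi^i$ are bounded, the omitted integrands are at most $C\ee(|\nabla w_\ee|+|g_\ee|)$ in the first line and $C|w_\ee|$ in the second. Their integrals are $O(\ee)$ by Lemma~\ref{lem:apriori}. Subtracting, we obtain
\[
 \Io\varphi\,\frac{\tilde u_{\ee,i}-H_{\ee,i}}{\ee}=\Io\ee P_\ee\,\omega^{i,\ee}\cdot\nabla\varphi+\Io\varphi\,\big(\ee F_\ee\cdot\omega^{i,\ee}+J_{\ee,i}\big)+O(\ee).
\]
In the pressure term we integrate first in time. Each factor $\omega^{i,\ee}$ then multiplies a strongly convergent sequence, by Proposition~\ref{prop:pressure} and the hypothesis on $F_\ee$. Thus \eqref{eq:osc} and $\av{\omega^i}=\mathbb Be^i$ give
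\[
 \Io\varphi\,u_i=\Io P\,\mathbb Be^i\cdot\nabla\varphi+\Io\varphi\,G_i.
\]
This means that $u+\mathbb B\nabla P=G$. In particular $\nabla P$ is square integrable, so $P\in L^2(0,T;H^1(\Omega))$ by the Sobolev--Poincar\'e inequality. The fields $\tilde u_\ee/\ee\in L^2(0,T;H^1_0(\Omega))$ are divergence free, hence orthogonal to all gradients, and so is $u$. Therefore $(u,P)$ is a weak solution of \eqref{eq:darcy}.

If $(u',P')$ is the difference of two weak solutions, multiplying $u'+\mathbb B\nabla P'=0$ by $\nabla P'$ and integrating gives $\nabla P'=0$. So $P'=0$ and $u'=0$. By this uniqueness, the convergences hold without passing to a subsequence.
\end{proof}

\section{Homogenisation of the director equation}\label{sec:director}

\noindent
We now use the cut-off lemma with $b=0$.

\begin{prop}\label{prop:director}
Problem \eqref{eq:limd} has a unique weak solution, and part (iii) of Theorem~\ref{thm:main} holds for the whole family.
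\end{prop}

\begin{proof}
\Part{a}{compactness}
Put $D_\ee=S_\ee d_\ee$. We apply Lemma~\ref{lem:cutoff} to each component of $d_\ee(t)$, with $p=2$ and $b=0$. We also apply \eqref{eq:Sbounds}, noting that $\partial_tD_\ee=S_\ee\partial_td_\ee$. In view of Lemma~\ref{lem:apriori}, this gives $|D_\ee|\le1$ and
\[
 \|\nabla D_\ee\|_{L^\infty(0,T;L^2(\Omega))}+\|\partial_tD_\ee\|_{L^2(0,T;L^1(\Omega))}\le C,\qquad\|D_\ee-d_\ee\|_{L^\infty(0,T;L^2(\Omega_\ee))}\le C\ee.
\]
In particular $D_\ee$ is bounded in $W^{1,1}((0,T)\times\Omega)$. By Rellich's theorem, every sequence $\ee\to0$ has a subsequence along which $D_\ee\to d$ in $L^1$, with $|d|\le1$ and $d\in L^\infty(0,T;H^1(\Omega))$. As all these functions are bounded by one,
\begin{equation}\label{eq:strong}
 \|d_\ee-d\|_{L^r((0,T)\times\Omega_\ee)}\to0\qquad\text{for every }r\in[1,\infty).
\end{equation}
Together with \eqref{eq:osc}, this yields
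\begin{equation}\label{eq:weakstar}
 \tilde d_\ee\wsto\theta d,\qquad(|\tilde d_\ee|^2-1)\tilde d_\ee\wsto\theta(|d|^2-1)d\qquad\text{in }L^\infty((0,T)\times\Omega).
\end{equation}

\Part{b}{the flux}
Let $z_\ee$ be a component of $d_\ee$, let $z$ be the same component of $d$, and let $\varphi\in C_c^\infty((0,T)\times\Omega)$. For small $\ee$ we have $e^i=(\nabla\psi_i)^\ee-\ee\nabla(\chi_i^\ee)$ on the fluid part of $\supp\varphi$. We multiply this identity by $\varphi\nabla z_\ee$ and integrate each term on the right by parts. The field $(\nabla\psi_i)^\ee$ is divergence free, and both it and $\nabla z_\ee$ are tangent to the particles. Hence
\[
 \Ie\varphi\,\partial_iz_\ee=-\Ie z_\ee\,(\nabla\psi_i)^\ee\cdot\nabla\varphi+\ee\Ie\chi_i^\ee\,\big(\varphi\Delta z_\ee+\nabla\varphi\cdot\nabla z_\ee\big).
\]
The last term is $O(\ee)$ by Lemma~\ref{lem:apriori}. By \eqref{eq:strong}, \eqref{eq:osc} and \eqref{eq:AB}, the first term on the right tends to $-\Io z\,\mathbb Ae^i\cdot\nabla\varphi=\Io\varphi\,(\mathbb A\nabla z)_i$. Since $\nabla d_\ee$ is bounded in $L^2$, we conclude that
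\begin{equation}\label{eq:flux}
 \widetilde{\nabla d_\ee}\wto\mathbb A\nabla d\qquad\text{in }L^2((0,T)\times\Omega).
\end{equation}

\Part{c}{the limit equation}
For $\varphi\in C_c^\infty([0,T)\times\overline\Omega;\RR^2)$, equations \eqref{eq:dir} and \eqref{eq:bc} give
\[
 \Ie\Big(-d_\ee\cdot\partial_t\varphi+(u_\ee\cdot\nabla d_\ee)\cdot\varphi+\nabla d_\ee:\nabla\varphi+(|d_\ee|^2-1)d_\ee\cdot\varphi\Big)=\int_{\Omega_\ee}d_{\ee,\rm in}\cdot\varphi(0).
\]
The transport term is $O(\ee)$ by Lemma~\ref{lem:apriori}. By \eqref{eq:weakstar}, \eqref{eq:flux} and the hypothesis on the initial data, the limit of this identity is \eqref{eq:weakd}.

\Part{d}{uniqueness and regularity}
Any weak solution of \eqref{eq:limd} has its time derivative in $L^2(0,T;H^1(\Omega)')$, so the equation for the difference of two solutions $d,d'$ may be tested with $d-d'$. As $\xi\mapsto|\xi|^2\xi$ is monotone, this gives $\frac{d}{dt}\|d-d'\|_{L^2(\Omega)}^2\le2\|d-d'\|_{L^2(\Omega)}^2$, and $d=d'$ by Gronwall's lemma. Hence \eqref{eq:strong} and \eqref{eq:weakstar} hold for the whole family.

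Finally, let $\Lambda$ be a weak $L^2$ limit point of $\widetilde{\Delta d_\ee}$. Green's formula on $\Omega_\ee$ and \eqref{eq:flux} give $\Io\mathbb A\nabla d:\nabla\varphi=-\Io\Lambda\cdot\varphi$ for all $\varphi$ as in Part (c). At almost every time this is a Neumann problem with constant coefficients in the smooth domain $\Omega$, so $d\in L^2(0,T;H^2(\Omega))$ by elliptic regularity.
\end{proof}

Propositions~\ref{prop:darcy} and \ref{prop:director} together prove Theorem~\ref{thm:main}.

\appendix
\section{The term \texorpdfstring{$J$}{J} cannot be omitted}\label{sec:example}

\noindent
The following example justifies Remark~\ref{rmk:J} independently of the proof above. The two forces cancel exactly, so the fluid stays at rest.

\begin{prop}
There are data satisfying the hypotheses of Theorem~\ref{thm:main} for which $u_\ee=0$ for all small $\ee$, whereas the solution of \eqref{eq:darcy} with $G=\mathbb BF+H$ has $u\ne0$.
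\end{prop}

\begin{proof}
Let $v$ be the periodic solution of $-\Delta v=1$ in $Y^*$ with $v=0$ on $\partial\mathcal T$. Take a nonzero $\phi\in C_c^\infty(\Omega)$ and set
\[
 d_{\ee,\rm in}=e^1,\qquad H_\ee=\ee\phi\,v^\ee e^1,\qquad
 F_\ee=\begin{cases}\Delta H_\ee&\text{in }\Omega_\ee,\\-\ee^{-1}\phi\,e^1&\text{in }\Sigma_\ee.\end{cases}
\]
Then $\nabla H_\ee$ is bounded and $\ee F_\ee=-\phi e^1+O(\ee)$ uniformly in $\Omega$. The hypotheses thus hold with $F=-\phi e^1$ and $H=\av v\phi e^1$. The solution of \eqref{eq:stokes}--\eqref{eq:bc} is $u_\ee=0$, $\pre_\ee=0$, $d_\ee=e^1$.

On the other hand, $\mathbb BF+H=\phi\,\xi$ with $\xi=\av ve^1-\mathbb Be^1$. Testing the equation for $v$ with $v$ and with $\omega^i_1$ gives $\av{|\nabla v|^2}=\av v$ and $\av{\nabla v\cdot\nabla\omega^i_1}=\mathbb B_{i1}$. Therefore
\[
 \xi_1=\av v-\mathbb B_{11}=\av{|\nabla(ve^1-\omega^1)|^2}.
\]
If this were zero, we would have $\partial_1v=\Div\omega^1=0$. Then $v$ would vanish on the horizontal segments in $Y^*$ that end on $\partial\mathcal T$, whereas $v>0$ in $Y^*$ by the strong maximum principle. So $\xi\ne0$.

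Suppose that \eqref{eq:darcy} with $G=\phi\,\xi$ had a solution with $u=0$. Then $\phi\,\mathbb B^{-1}\xi=\nabla P$. Taking the curl shows that $\phi$ is constant on the lines orthogonal to $\mathbb B^{-1}\xi$, which is impossible for a nonzero function of compact support.
\end{proof}

In this example $J_i=\phi\av{\pi^i\partial_1v}$. Testing the Stokes problem in \eqref{eq:cell} with $ve^1$ gives $\av{\pi^i\partial_1v}=-\xi_i$. Formula \eqref{eq:G} therefore yields $G=0$, in agreement with $u_\ee=0$.

\begin{thebibliography}{99}

\bibitem{Allaire89} G.~Allaire, Homogenization of the Stokes flow in a connected porous medium, \emph{Asymptotic Anal.} 2 (1989), 203--222.

\bibitem{Allaire92} G.~Allaire, Homogenization and two-scale convergence, \emph{SIAM J. Math. Anal.} 23 (1992), 1482--1518.

\bibitem{AM} G.~Allaire and F.~Murat, Homogenization of the Neumann problem with nonisolated holes, \emph{Asymptotic Anal.} 7 (1993), 81--95.

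\bibitem{BCG} L.~Berlyand, D.~Cioranescu and D.~Golovaty, Homogenization of a Ginzburg--Landau model for a nematic liquid crystal with inclusions, \emph{J. Math. Pures Appl.} 84 (2005), 97--136.

\bibitem{CZ} G.~Canevari and A.~Zarnescu, Design of effective bulk potentials for nematic liquid crystals via colloidal homogenisation, \emph{Math. Models Methods Appl. Sci.} 30 (2020), 309--342.

\bibitem{CSJP} D.~Cioranescu and J.~Saint Jean Paulin, Homogenization in open sets with holes, \emph{J. Math. Anal. Appl.} 71 (1979), 590--607.

\bibitem{DSZ} F.~De Anna, A.~Schl\"omerkemper and A.~Zarnescu, Colloidal homogenisation for the hydrodynamics of nematic liquid crystals, arXiv:2403.08520 (version of March 2024).

\bibitem{FRZ} E.~Feireisl, A.~Roy and A.~Zarnescu, On the motion of a large number of small rigid bodies in a viscous incompressible fluid, arXiv:2209.09284 (2022).

\bibitem{Galdi} G.~P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems}, 2nd ed., Springer, 2011.

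\bibitem{LL} F.-H. Lin and C.~Liu, Nonparabolic dissipative systems modeling the flow of liquid crystals, \emph{Comm. Pure Appl. Math.} 48 (1995), 501--537.

\bibitem{LA} R.~Lipton and M.~Avellaneda, Darcy's law for slow viscous flow past a stationary array of bubbles, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 114 (1990), 71--79.

\bibitem{Lozinski} A.~Lozinski, Quantitative homogenization of Stokes flow in a perforated domain under low regularity of data and geometry, arXiv:2611.21037 (2026).

\bibitem{MZ} A.~Meirmanov and R.~Zimin, Compactness result for periodic structures and its application to the homogenization of a diffusion-convection equation, \emph{Electron. J. Differential Equations} 2011, No.~115, 1--11.

\bibitem{Mikelic} A.~Mikeli\'c, Homogenization of nonstationary Navier--Stokes equations in a domain with a grained boundary, \emph{Ann. Mat. Pura Appl.} 158 (1991), 167--179.

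\bibitem{Necas} J.~Ne\v{c}as, Sur les normes \'equivalentes dans $W^{(k)}_p(\Omega)$ et sur la coercivit\'e des formes formellement positives, in \emph{\'Equations aux d\'eriv\'ees partielles}, Presses de l'Universit\'e de Montr\'eal, 1966.

\bibitem{Tartar} L.~Tartar, Incompressible fluid flow in a porous medium: convergence of the homogenization process, appendix to E.~S\'anchez-Palencia, \emph{Non-Homogeneous Media and Vibration Theory}, Lecture Notes in Physics 127, Springer, 1980.

\bibitem{XXZGX} Q.~Xin, Y.~Xie, C.-S. Zhang, S.~Gong and J.~Xu, Uniform inf-sup norm equivalence and robust operator preconditioning for Stokes flow in tight domains with periodic pillars, arXiv:2609.06999 (2026).

\end{thebibliography}

\end{document}
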